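\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{nota}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\Mgt}{M_g^{\rm tr}}
\newcommand{\tgt}{t_g^{\rm tr}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\DD}{\mathfrak{D}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{On the nilpotent tropical Torelli maps}
\author{Claude}
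\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropical Torelli map has degree one but is not injective. We prove that a
metric graph without separating edges is determined by its Jacobian and its
harmonic volume. This gives the unipotent Torelli theorem conjectured by Cheng
and Katz, and it shows that such a graph has vanishing Ceresa class only if it is
hyperelliptic. We then lift the tropical Torelli map to the nilpotent quotients
of the surface group. We prove that the lift of class three is injective on the
whole moduli space of tropical curves, and that three is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\begin{nota}{\emph{The problem}}

A tropical curve $C=(\Gamma,w,l)$ of genus $g$ is a stable graph with vertex
weights $w$ and edge lengths $l$. Its Jacobian, introduced by Mikhalkin and Zharkov
\cite{MZ} for $w=0$, defines the tropical Torelli map $\tgt:\Mgt\to A_g^{\rm tr}$.
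Building on work of Caporaso and Viviani \cite{CV}, Brannetti, Melo and Viviani proved
that $\tgt$ has degree one onto its image. They also showed that two curves have
the same Jacobian exactly when their $3$-edge-connectivizations are $2$-isomorphic
\cite[Thms.~5.3.3, 5.3.4]{BMV}. So the Jacobian forgets Whitney flips, the way
the blocks are attached, the distribution of length inside a $C1$-set, the
separating edges, and the position of the weights. The image of $\tgt$ has recently
received new descriptions \cite{Ji,Man}. This paper is about its fibers.

The Jacobian is an invariant of the abelianized fundamental group, and one can ask
how much of the lost information is kept by the next nilpotent quotients. For
Riemann surfaces the quotient of class two carries the harmonic volume of Harris
\cite{Har}, which Hain \cite{Hai1} and Pulte \cite{Pul} used to prove a pointed
Torelli theorem. Cheng and Katz \cite{CK} defined iterated integrals and the
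harmonic volume for metric graphs. They proved that, on a fixed graph without
separating edges, the integrals of length at most two recover the base point up to
a finite ambiguity. They conjectured that these integrals recover the pointed graph
itself.

Comparing a graph with its negative inside the Jacobian leads to the tropical Ceresa
class \cite{Zha,CEL,ACM}. It vanishes for hyperelliptic curves. It is known not to
vanish in various examples, and for very general lengths on graphs that are not of
hyperelliptic type (see \cite{Zha,CEL,Rit}). Both problems have the same
difficulty. The invariants live in a torus, where they are torsion whenever the
lengths are integers, so one has to exclude coincidences for special lengths.
\end{nota}

\begin{nota}{\emph{The results}}

We denote by $I_\alpha$ the harmonic volume of an Abel--Jacobi map $\alpha$
(Definition \ref{defI}).

\begin{thmA}
Let $\Gamma$ and $\Gamma'$ be metric graphs without separating edges whose
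polarized Jacobians are identified with the same $J$. Let $\alpha:\Gamma\to J$ and
$\alpha':\Gamma'\to J$ be Abel--Jacobi maps. If $I_\alpha=I_{\alpha'}$, then there is
an isometry $\iota:\Gamma\to\Gamma'$ such that $\alpha'\circ\iota=\alpha$.
\end{thmA}

The conjecture of Cheng and Katz follows (Corollary \ref{corCK}). So does the fact
that, whatever the lengths, the Ceresa class of such a graph vanishes if and only if
the graph is hyperelliptic (Corollary \ref{corCer}).

Harmonic forms see neither separating edges nor weights. To treat all of $\Mgt$, we
regard $C$ as a multitwist with real exponents on a closed surface of genus $g$.
We let $t_g^{(k)}(C)$ be the conjugacy class of its outer action on the real
completion of the class $k$ quotient of the surface group, with respect to
integral changes of marking (Definition \ref{deftk}). The map $t_g^{(1)}$ is the
tropical Torelli map.

\begin{thmB}
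Let $g\geq2$.
\begin{enumerate}[(i)]
\item If $t_g^{(2)}(C)=t_g^{(2)}(C')$, then the metric graphs obtained from $C$ and
$C'$ by contracting the separating edges are isometric. The converse holds for
curves of total weight zero.
\item The map $t_g^{(3)}$ is injective on $\Mgt$.
\end{enumerate}
\end{thmB}

By (i), the class three in (ii) cannot be lowered in any genus. It cannot be
lowered even if separating edges are excluded, once weights are allowed (Example
\ref{CRT}).

Theorem B has a consequence for degenerations of complex curves. The good reduction
criterion of Oda and Asada--Matsumoto--Oda \cite{Oda,AMO} says, in its topological
form, that the monodromy on the class three quotient detects whether the stable
limit is singular. We obtain that it determines the dual graph, the genera of the
components and the thicknesses of the nodes (Corollary \ref{corDeg}).

The starting point of the proof of Theorem A is an area estimate. After cutting
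two edges, the graph maps harmonically into a quadrilateral of area $1/2$, and this
turns congruences modulo $\Z$ into equalities of real numbers. These equalities can
then be solved. For Theorem B we also use the known relation of monodromy to
iterated integrals and to potential theory on the dual graph, which was developed by
Betts and Dogra \cite{BD}, and a splitting of the relative weight filtration (see
\cite{Hai2,BD}). We prove directly the low degree cases that we need.
\end{nota}

\begin{nota}{\emph{Outline of the paper}}

Section 2 fixes the notation for harmonic forms and the harmonic volume. Section 3
proves Theorem A and its corollaries. Section 4 constructs the maps $t_g^{(k)}$,
proves Theorem B and applies it to degenerations. Section 5 lists some questions
that we leave open.
\end{nota}

\section{Preliminaries}

In Sections 2 and 3, $\Gamma$ is a compact connected metric graph without
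separating edges. We put $\Lambda=H_1(\Gamma,\Z)$ and $J=\Lambda_\R/\Lambda$, and we
denote by $Q$ the polarization. A \emph{circuit} is an oriented simple closed path,
or its class in $\Lambda$.

\subsection{Harmonic forms}

A \emph{$C1$-set} is a maximal set of edges that lie on the same circuits. The
letters $e,f,a$ will denote $C1$-sets, and $l(e)$ is the total length of $e$. We
orient the edges so that every $\gamma\in\Lambda$ has the same coefficient $\gamma_e$ on
all the edges of $e$. By a \emph{point of $e$} we mean an interior point of one of
its edges.

Using the orientation, we identify $1$-forms on $\Gamma$ with functions. A form is
\emph{harmonic} if it is constant on each edge and satisfies Kirchhoff's law at each
vertex. We identify $H^1(\Gamma,\R)$ with the space of harmonic forms. The $L^2$
product $\langle\,,\rangle$ on this space is dual to $Q$.

Let $\phi_e$ be the harmonic form such that $\int_\gamma\phi_e=\gamma_e$ for all $\gamma$. The
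forms $\phi_e$ generate $H^1(\Gamma,\Z)$, no two of them are proportional, and
$Q=\sum_e l(e)\phi_e^2$. The value of a harmonic form $\chi$ on $e$ is
$\chi(e)=\langle\chi,\phi_e\rangle$. We set
\[
K_{ef}=\langle\phi_e,\phi_f\rangle=\phi_e(f).
\]
We need the tropical Torelli theorem in the following form.

\begin{fact}\label{torelli}
The pair $(\Lambda,Q)$ determines the set of classes $\pm\phi_e$ and the numbers $l(e)$.
\end{fact}

Indeed, the open Voronoi cone containing $Q$ is simplicial and its rays are spanned
by the $\phi_e^2$ \cite[Lemma 4.4.3, Thm.~4.4.4, Lemma 5.1.6]{BMV}. It follows
that $(\Lambda,Q)$ determines the circuits, which are the primitive vectors of minimal support.

Let $x$ be a point of $e$. Cutting $\Gamma$ at $x$ gives a connected graph with two ends,
$x^-$ before $x$ and $x^+$ after $x$. On this graph $\phi_e$ has a unique primitive $F_x$ with
\[
F_x(x^+)=-\tfrac12,\qquad F_x(x^-)=\tfrac12.
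\]
The slope of $F_x$ near the ends is $K_{ee}>0$, so the maximum principle gives
$|F_x|<\frac12$ on $\Gamma\setminus\{x\}$.

\begin{lemma}\label{current}
For distinct $p,q\in\Gamma$, the form $j_{pq}(z)=F_z(p)-F_z(q)$ is exact, and it is
a flow with a unit source at $p$ and a unit sink at $q$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a path from $p$ to $q$, and let $\lambda(z)$ be the signed number of times
it passes through $z$. For a point $z$ of $a$ we have
$j_{pq}(z)=\lambda(z)-\int_\lambda\phi_a$. The second term is the value at $z$ of the
orthogonal projection of the form $\lambda$ onto the harmonic forms. So $j_{pq}$ has
the same sources as $\lambda$, and it is orthogonal to all cycles.
\end{proof}

In particular, for a point $x$ of $e$ and $y\ne x$,
\begin{equation}\label{jends}
j_{xy}(x^\pm)=\pm\tfrac12-F_x(y).
\end{equation}

\subsection{The harmonic volume}

An \emph{Abel--Jacobi map} is a continuous map $\alpha:\Gamma\to J$ such that
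$\phi\circ\alpha:\Gamma\to\R/\Z$ has differential $\phi$ for all $\phi\in H^1(\Gamma,\Z)$. It
is unique up to translation. It is also injective (see \cite{BF}): if $p\ne q$ and
$\alpha(p)=\alpha(q)$, then the nonzero form $j_{pq}$ would take its values in
$\Z\cap(-1,1)$. We write $u_e=\phi_e\circ\alpha$.

\begin{defi}\label{defI}
Let $\phi,\psi\in H^1(\Gamma,\Z)$ and let $\gamma:[0,1]\to\Gamma$ be a loop. Choose
real lifts $U$ of $\phi\circ\alpha\circ\gamma$ and $V$ of $\psi\circ\alpha\circ\gamma$.
The \emph{harmonic volume} of $\alpha$ is given by
\[
I_\alpha(\gamma;\phi,\psi)=\int_0^1U\,dV-\phi(\gamma)V(0)\ \in\R/\Z.
\]
\end{defi}

This does not depend on the lifts or on the starting point of $\gamma$, and it is
additive in each variable. So it depends only on the class of $\gamma$ in $\Lambda$.
If $\alpha(\gamma(0))=0$, it is the iterated integral $\int_\gamma\phi\psi$ of \cite{CK},
taken modulo $\Z$. For $t\in J$ we have
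\begin{equation}\label{transl}
I_{\alpha+t}(\gamma;\phi,\psi)=I_\alpha(\gamma;\phi,\psi)+\phi(t)\psi(\gamma)-\psi(t)\phi(\gamma).
\end{equation}

\section{The Torelli theorem for the harmonic volume}

\subsection{Area forms}

Let $x$ and $y$ be points of two distinct $C1$-sets $e$ and $f$. We define
\[
X=F_x-F_x(y),\qquad Y=F_y-F_y(x),\qquad A_{xy}=X\phi_f-Y\phi_e+K_{ef}\,j_{xy}.
\]
Note that $A_{yx}=-A_{xy}$.

\begin{lemma}\label{area}
\noindent
\begin{enumerate}[(i)]
\item The form $A_{xy}$ is harmonic, and $A_{xy}(e)=-2K_{ef}F_x(y)$.
\item If $z$ is a point of a third $C1$-set $a$, then
\[
A_{xy}(a)+A_{zx}(f)=2K_{fa}\bigl(F_x(z)-F_x(y)\bigr).
\]
\item For $\gamma\in\Lambda$ we have $\frac12\int_\gamma A_{xy}=-\int_\gamma Y\phi_e$, and
\[
I_\alpha(\gamma;\phi_e,\phi_f)\equiv\tfrac12\int_\gamma A_{xy}+u_e(y)\gamma_f-u_f(x)\gamma_e\pmod\Z.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Away from $x$ and $y$, the form $X\phi_f-Y\phi_e$ is locally constant on the edges
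and satisfies Kirchhoff's law. The function $X$ jumps by $-1$ at $x$, and $Y$ jumps by
$-1$ at $y$. So this form jumps by $-K_{ef}$ at $x$ and by $K_{ef}$ at $y$. These jumps
cancel those of $K_{ef}j_{xy}$. The value on $e$ is obtained by evaluating at $x^+$
with \eqref{jends}.

(ii) Evaluate $A_{xy}$ at $z$ and $A_{zx}$ at $y$. In the sum, the terms containing
$K_{ef}$ or $K_{ea}$ cancel.

(iii) The function $XY$ is continuous on $\Gamma$, since $Y(x)=X(y)=0$. So
$X\phi_f+Y\phi_e$ is exact, as is $j_{xy}$. Hence
$\frac12\int_\gamma A_{xy}=\int_\gamma X\phi_f=-\int_\gamma Y\phi_e$. By \eqref{transl}, for the
congruence we may assume that $u_e(y)=u_f(x)=0$. Along $\gamma$ we can then take
$U=X+n$, where $n$ is an integer step function which starts at $0$ and jumps by
$\epsilon_i=\pm1$ at the times $t_i$ when $\gamma$ crosses $x$. As $V(t_i)\in\Z$, we get
$\int n\,dV=\sum_i\epsilon_i(V(1)-V(t_i))\equiv\gamma_eV(0)$. Thus
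$I_\alpha(\gamma;\phi_e,\phi_f)\equiv\int_\gamma X\phi_f$.
\end{proof}

We call a circuit $\gamma$ \emph{$e$-monotone} if $\gamma_aK_{ea}\geq0$ for all $a$.
Since $\gamma_e=\int_\gamma\phi_e$, such a circuit either has $\gamma_e=1$, or has
$\gamma_e=0$ and then $\phi_e$ vanishes along it.

\begin{lemma}\label{kite}
If $\gamma$ and $\tilde\gamma$ are $e$-monotone circuits with
$\gamma_e=\tilde\gamma_e=1$, then
\[
\Bigl|\int_\gamma Y\phi_e-\int_{\tilde\gamma}Y\phi_e\Bigr|<\frac12.
\]
\end{lemma}
\begin{proof}
On the graph cut at $x$ and $y$, the map $(X,Y)$ to $\R^2$ is harmonic away from the
four ends. By the maximum principle, its image lies in the convex hull of the
images of the ends. The images of $x^\pm$ bound a horizontal segment of length one,
the images of $y^\pm$ bound a vertical segment of length one, and the two segments
cross at the origin. So the convex hull is a quadrilateral of area $\frac12$.

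Along both circuits, $X$ increases weakly from $X(x^+)$ to $X(x^-)$. Each integral is
therefore the integral of a function of $X$ whose graph lies in the quadrilateral,
and their difference is at most $\frac12$ in absolute value. The inequality is strict
because the two circuits coincide near $x^+$.
\end{proof}

\subsection{From congruences to equalities}

From now on we assume the hypotheses of Theorem A. By Fact \ref{torelli} we may
identify the $C1$-sets of $\Gamma$ and $\Gamma'$ and orient them so that the classes
$\phi_e$, the numbers $l(e)$ and $K_{ef}$, and the circuits are the same for both graphs.
A prime refers to $\Gamma'$.

For every $e$, choose arbitrary points $x_e\in\Gamma$ and $x'_e\in\Gamma'$ of $e$. For
$e\neq f$, put
\[
\delta_{ef}=F_{x_e}(x_f)-F'_{x'_e}(x'_f),\qquad
\Delta_{ef}=\tfrac12\bigl(A_{x_ex_f}-A'_{x'_ex'_f}\bigr)\in\Hom(\Lambda,\R).
\]

\begin{prop}\label{lift}
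There are unique real numbers $s_{ef}$, for $e\ne f$, such that
$\Delta_{ef}=s_{ef}\phi_e-s_{fe}\phi_f$. They satisfy
$s_{ef}\equiv u_f(x_e)-u'_f(x'_e)\pmod\Z$.
\end{prop}
\begin{proof}
Choose real lifts $s$ of $u_f(x_e)-u'_f(x'_e)$ and $\tilde s$ of $u_e(x_f)-u'_e(x'_f)$. Since
$I_\alpha=I_{\alpha'}$, Lemma \ref{area}(iii) shows that
$\chi=\Delta_{ef}-s\phi_e+\tilde s\phi_f$ is integral. It is enough to prove that
$\chi\in\Z\phi_e+\Z\phi_f$.

There are no separating edges, so we can choose a nowhere zero harmonic form $\theta$
close to $\phi_e$. Let $\mathcal C$ be the set of circuits such that
$\gamma_a\theta(a)\geq0$ for all $a$. Every real cycle close to $\theta$ is a positive
combination of these circuits, so $\mathcal C$ spans $\Lambda_\R$. The circuits in $\mathcal C$ are
$e$-monotone in both graphs, and those that contain $f$ all pass through it in the same direction. Call
$(\gamma_e,|\gamma_f|)\in\{0,1\}^2$ the \emph{type} of $\gamma\in\mathcal C$.

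If $\gamma_e=0$, then $\phi_e$ vanishes along $\gamma$, so $\Delta_{ef}(\gamma)=0$ by Lemma
\ref{area}(iii). If $\gamma_e=\tilde\gamma_e=1$, then Lemma \ref{kite}, applied to both
graphs, gives $|\Delta_{ef}(\gamma-\tilde\gamma)|<1$. On the other hand, $\chi$ is integral
and agrees with $\Delta_{ef}$ on the common kernel of $\phi_e$ and $\phi_f$. It follows
that $\chi$ vanishes on the type $(0,0)$ and is constant on each type. If
$\gamma^1,\gamma^2,\gamma^3$ have types $(1,1),(1,0),(0,1)$, then
$\chi(\gamma^1-\gamma^2-\gamma^3)=0$ for the same reason. So $\chi$ agrees on $\mathcal C$
with an integral combination of $\phi_e$ and $\phi_f$.
\end{proof}

\begin{prop}\label{constants}
The numbers $c_{ef}=(s_{fe}-\delta_{ef})/K_{ee}$ satisfy
\begin{equation}\label{eqc}
s_{ef}=c_{ef}K_{ef},\qquad \delta_{ef}=c_{fe}K_{ef}-c_{ef}K_{ee}.
\end{equation}
Moreover, $c_{ef}=c_{ea}$ whenever $f$ and $a$ lie on a common circuit that avoids $e$.
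\end{prop}
\begin{proof}
Lemma \ref{area}(i) gives $s_{ef}K_{ee}-s_{fe}K_{ef}=-K_{ef}\delta_{ef}$, and \eqref{eqc}
follows. For distinct $e,f,a$, Lemma \ref{area}(ii) gives
\[
s_{ef}K_{ea}-s_{fe}K_{fa}+s_{ae}K_{fa}-s_{ea}K_{ef}=K_{fa}(\delta_{ea}-\delta_{ef}).
\]
Substituting \eqref{eqc}, we obtain
\[
(K_{ee}K_{fa}-K_{ef}K_{ea})(c_{ef}-c_{ea})=0.
\]
Let $\ov\phi_f$ be the restriction of $\phi_f$ to the space $L$ of real cycles that avoid $e$.
The first factor is $K_{ee}\langle\ov\phi_f,\ov\phi_a\rangle$. Partition the $C1$-sets
$f\neq e$ according to the value of $c_{ef}$. The forms $\ov\phi_f$ in different parts are
orthogonal, so $L^*$ is the direct sum of the spans of the parts. Dually, $L$ is a
direct sum of subspaces, each of which is supported on one part. A circuit has minimal support, so it
lies in one summand.
\end{proof}

Note that $c_{ef}$ depends only on the points chosen in $e$ and in $f$.

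\subsection{Reconstruction of the graph}

Fix $e$. Removing an edge from a block leaves a chain of blocks. So the block of
$\Gamma$ that contains $e$ is a necklace: it consists of the edges of $e$ and of some
$2$-connected graphs, the \emph{beads}, arranged in a cyclic order. Two $C1$-sets of the
necklace, different from $e$, are in the same bead exactly when they lie on a common
circuit that avoids $e$. Hence the beads of $\Gamma$ correspond to the beads of $\Gamma'$,
although their cyclic orders could a priori differ.

The form $\phi_e$ vanishes outside the necklace and flows around it with total
intensity $K_{ee}$. It enters a bead $B$ at a vertex $p$ and leaves it at a vertex $q$, and
it is exact on $B$. So $u_e(B)$ is the arc that starts at $u_e(p)$ and has length
$m=F_{x_e}(q)-F_{x_e}(p)$. Apart from finitely many points, $u_e$ maps the edges of $e$
bijectively onto the complement of these arcs in $\R/\Z$.

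\begin{lemma}\label{beads}
Let $B$ and $B'$ be corresponding beads, entered at $p$ and $p'$. Then
$u_e(B)=u'_e(B')$ and $u_e(p)=u'_e(p')$. For every $C1$-set $f$ in $B$,
\begin{equation}\label{eqd}
F_{x_e}(p)-F'_{x'_e}(p')=-c_{ef}K_{ee}.
\end{equation}
\end{lemma}
\begin{proof}
Choose two edge-disjoint paths $P$ and $P_1$ from $p$ to $q$ in $B$, and a path $R$ from $q$
to $p$ through the rest of the necklace. The part of the circuit $P+R$ that lies in $B'$
is a path $P'$ from $p'$ to $q'$. It consists of the same $C1$-sets as $P$, with the same signs.
In particular $m=\int_P\phi_e$ is the same for both graphs. By Proposition
\ref{constants}, $c_{ef}$ does not depend on $f$ in $B$, so we may take $f$ in $P_1$.
Write $x=x_e$ and $y=x_f$.

The forms $\phi_f$ and $j_{xy}$ vanish outside the necklace. On every bead other than $B$
they are exact and have no sources, so they are multiples of $\phi_e$ there. Thus
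$\phi_f=(K_{ef}/K_{ee})\phi_e$ along $R$. By \eqref{jends},
$j_{xy}=(\pm\frac12-F_x(y))\phi_e/K_{ee}$ along $R$, with the sign $-$ from $q$ to $x$ and
the sign $+$ from $x$ to $p$. Both forms have integral zero on $P+R$. Therefore
\begin{equation}\label{ints}
K_{ee}\int_P\phi_f=-(1-m)K_{ef},\qquad
K_{ee}\int_Pj_{xy}=(1-m)F_x(y)-F_x(p)-\frac m2.
\end{equation}
The same formulas hold in $\Gamma'$.

Let $a$ be a $C1$-set in $P$. Proposition \ref{constants} gives $c_{ea}=c_{ef}$. It also gives
$c_{fa}=c_{fe}$, because of the circuit $P+R$, and $c_{ae}=c_{af}$, because of the circuit
$P_1+R$. By \eqref{eqc},
\[
j_{xy}(x_a)-j'_{x'y'}(x'_a)=\delta_{ae}-\delta_{af}=c_{ef}\,\phi_e(a)-c_{fe}\,\phi_f(a).
\]
This holds for all choices of $x_a$ and $x'_a$, and $a$ has the same length in both graphs.
So we can integrate over $P$ and $P'$. If $d$ denotes the left-hand side of
\eqref{eqd}, then \eqref{ints} gives
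\[
(1-m)\delta_{ef}-d=m\,c_{ef}K_{ee}+(1-m)c_{fe}K_{ef}.
\]
By \eqref{eqc}, this says that $d=-c_{ef}K_{ee}$. Finally, $u_e(p)\equiv u_e(y)+F_x(p)-F_x(y)$, so
\[
u_e(p)-u'_e(p')\equiv s_{fe}+d-\delta_{ef}=0.
\]
The arcs $u_e(B)$ and $u'_e(B')$ have the same origin and the same length.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $\Gamma$ is not a point. Fix $e$. By Lemma \ref{beads}, for all but
finitely many points $x$ of $e$ in $\Gamma$ there is a unique point $x'$ of $e$ in $\Gamma'$ with
$u_e(x)=u'_e(x')$. Take $x_e=x$ and $x'_e=x'$.

For each bead, $F_x(p)$ and $F'_{x'}(p')$ are then congruent modulo $\Z$. Both lie in
$(-\frac12,\frac12)$, so they are equal. By \eqref{eqd}, $c_{ef}=0$ for every $f\neq e$ in
the necklace. For $f$ outside the necklace we have $K_{ef}=0$. So $s_{ef}=0$ for all $f\ne e$,
and Proposition \ref{lift} gives $u_f(x)=u'_f(x')$. The $\phi_f$ generate
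$H^1(\Gamma,\Z)$, hence $\alpha(x)=\alpha'(x')$.

By density and symmetry, $\alpha(\Gamma)=\alpha'(\Gamma')$. Both maps are injective, so
$\iota=\alpha'^{-1}\circ\alpha$ is a homeomorphism. It preserves lengths, because $u_e$ and
$u'_e$ have the same slope $K_{ee}$ on $e$.
\end{proof}

\subsection{Pointed graphs and the Ceresa class}

\begin{cor}\label{corCK}
Let $(\Gamma,v)$ be a pointed metric graph without separating edges, and let
$\mathfrak a$ be the augmentation ideal of $\Z\pi_1(\Gamma,v)$. The augmented algebra
$\Z\pi_1(\Gamma,v)/\mathfrak a^3$, together with the polarization on
$\mathfrak a/\mathfrak a^2=\Lambda$ and the iterated integrals of harmonic forms of length
at most two, determines $(\Gamma,v)$ up to isometry.
\end{cor}
\begin{proof}
For integral $\phi$ and $\psi$, the iterated integral $\int\phi\psi$ is integral on
$\mathfrak a^2$. The induced map $\Lambda\to\R/\Z$ is $I_\alpha(\,\cdot\,;\phi,\psi)$, where
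$\alpha(v)=0$. Now apply Theorem A. The isometry $\iota$ preserves the base point because
$\alpha'$ is injective.
\end{proof}

If we change the marking of $H_1(\Gamma,\Z)$ by $-1$, then $-\alpha$ becomes an
Abel--Jacobi map, and its harmonic volume is $-I_\alpha$. We call the difference
$2I_\alpha$, taken modulo the translation terms in \eqref{transl}, the \emph{Ceresa class} of
$\Gamma$. Recall that $\Gamma$ is \emph{hyperelliptic} if it has an isometric involution whose
quotient is a tree.

\begin{cor}\label{corCer}
A metric graph of genus at least two without separating edges has vanishing Ceresa
class if and only if it is hyperelliptic.
\end{cor}
\begin{proof}
By Theorem A, the class vanishes if and only if $\alpha\circ\iota=t-\alpha$ for some
isometry $\iota$ and some $t\in J$. Such an $\iota$ is an involution acting by $-1$ on
homology, so its quotient is a tree. Conversely, a hyperelliptic involution acts by
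$-1$ on homology, so it satisfies this equation for some $t$.
\end{proof}

\section{The nilpotent Torelli maps}

In this section $C=(\Gamma,w,l)$ is any tropical curve of genus $g\geq2$, and $e$ denotes
an oriented edge. We write $\ov C$ for the curve obtained by contracting the separating
edges, and $\ov\Gamma$ for its metric graph. Harmonic forms and Abel--Jacobi maps of
$\Gamma$ factor through $\ov\Gamma$.

\subsection{Construction of $t_g^{(k)}$}

For each vertex $v$, take an oriented surface $\Sigma_v$ of genus $w(v)$ with one boundary
circle for each half-edge at $v$. Gluing these surfaces along $\Gamma$ gives a closed
surface $\Sigma$ of genus $g$, with a simple closed curve $c_e$ for each edge. Let $\pi$ be the
fundamental group of $\Sigma$, based in the interior of some $\Sigma_{v_0}$. Let $\pi^{(k)}$ be its largest
nilpotent quotient of class $k$, and $G_k$ the real Malcev completion of $\pi^{(k)}$.

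The right Dehn twists $T_e$ along the curves $c_e$ commute and act unipotently on $G_k$. We put
\[
N=\sum_el(e)\log T_e,\qquad T_C=\exp N.
\]

\begin{defi}\label{deftk}
A \emph{$k$-equivalence} from $C$ to $C'$ is an isomorphism $\Phi:\pi^{(k)}\to\pi'^{(k)}$ that
preserves the intersection form on homology, and that conjugates $T_C$ to $T_{C'}$ up to an inner
automorphism of $G'_k$. We denote by $t_g^{(k)}(C)$ the class of the pair $(\pi^{(k)},T_C)$
up to such isomorphisms.
\end{defi}

Orient $c_e$ so that $T_e$ inserts $c_e$ into a path that crosses it in the direction of $e$.
Suppose that a loop $\gamma$ crosses $c_{e_1},\dots,c_{e_r}$ in this order, with signs
$\epsilon_i$. Let $h_i$ be the conjugate of $c_{e_i}^{\epsilon_i}$ by the corresponding
initial segment of $\gamma$. Then
\begin{equation}\label{twist}
\exp(sN)(\gamma)=h_1^{s\,l(e_1)}\cdots h_r^{s\,l(e_r)}\,\gamma\qquad(s\in\R).
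\end{equation}
This is clear when the exponents are integers, and both sides are polynomial in the
exponents. Similarly, let $\gamma=\lambda c\lambda^{-1}$, where $c$ is a loop in some $\Sigma_v$.
Then
\begin{equation}\label{conj}
\exp(sN)(\gamma)=h\gamma h^{-1},
\end{equation}
where $h$ is the analogous product for the path $\lambda$.

Let $H=H_1(\Sigma,\R)$, and let $N_0$ be the action of $N$ on $H$. It sends $\gamma$ to
$\sum_e\gamma_el(e)[c_e]$. Its image $W_{-1}$ is spanned by the curves $c_e$. Its kernel $W_0$
is spanned by the loops contained in the surfaces $\Sigma_v$. The same statements hold for
the integral points of $W_{-1}$ and $W_0$. We put $W_1=H$ and $W_{-2}=0$. Then
\[
W_1/W_0=H_1(\Gamma,\R),\qquad Z:=W_0/W_{-1}=\bigoplus_vZ_v,
\]
where $Z_v$ is symplectic of dimension $2w(v)$. In an integral symplectic basis adapted to $W$,
the only nonzero block of $N_0$ is the matrix of $Q$. So $t_g^{(1)}(C)$ and $\tgt(C)$
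determine each other.

We write $\xi\cdot\zeta$ for the intersection form on $H^*$. For $\xi\in H^*$, the class
$\xi\circ N_0$ is the harmonic form with value $\xi(c_e)$ on $e$. Every harmonic form
arises in this way.

\subsection{A normal form}

Let $\omega\in\wedge^2H$ be the symplectic class. Let $\p=\p_1\oplus\p_2\oplus\p_3$ be the
free Lie algebra on $H$, modulo $\omega$ and modulo the terms of degree at least four. An
\emph{expansion} is an isomorphism from the Lie algebra of $G_3$ to $\p$ that induces the
identity on $H$. Let $\Der_i$ be the space of derivations of $\p$ of degree $i$.

The filtration $W$ induces a filtration on every algebraic representation of $\Sp(H)$.
It is the weight filtration of an $\mathfrak{sl}_2$-triple with lowering operator $N_0$.
In every such representation we therefore have
\begin{equation}\label{sl2}
N_0W_1=W_{-1},\qquad \ker N_0\cap\operatorname{im}N_0\subset W_{-1}.
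\end{equation}

\begin{lemma}\label{normal}
There is an expansion in which $N=N_0+N_2$, with $N_2\in W_0\Der_2$.
\end{lemma}
\begin{proof}
Let $n=b_1(\Gamma)$, and let $\Sigma^\circ$ be the complement of the $n$ curves $c_e$ with $e$
outside a spanning tree. Choose standard generators $a_i,b_i$ of $\pi$ such that
$b_1,\dots,b_n$ represent these curves, and such that the $a_i,b_i$ with $i>n$ are the
handles of $\Sigma^\circ$. Let $A_i,B_i$ be their classes in $H$. We have
$\log(e^Ae^Be^{-A}e^{-B})=[A,B]+\frac12[A+B,[A,B]]$ up to degree three. So the assignment
\[
\log a_i=A_i+\tfrac12[A_i,B_i],\qquad \log b_i=B_i-\tfrac12[A_i,B_i]
\]
respects the surface relation. It defines a surjection from the Lie algebra of $G_3$ to
$\p$. This is an expansion, since the associated graded of that Lie algebra is a quotient of $\p$.

For $i\le n$, give $A_i$ depth $0$ and $B_i$ depth $2$. Give the other generators depth $1$.
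Let $D^j\subset\p$ be the ideal spanned by the brackets of depth at least $j$. The logarithm
of a loop freely homotopic into $\Sigma^\circ$ lies in $D^1$. Each $c_e$ is homologous in
$\Sigma^\circ$ to a sum of boundary curves, so its logarithm lies in $D^2$.

By \eqref{twist}, $N\p\subset D^2$. By \eqref{conj}, $N\log\gamma\in[D^2,\log\gamma]$ when
$\gamma$ is freely homotopic into some $\Sigma_v$. Consider the loops $a_i,b_i$ with $i\leq n$,
together with loops in the surfaces $\Sigma_v$ that give a basis of $Z$. Assign to them the depths $0$,
$2$ and $1$ respectively. By descending induction on the degree, $D^j$ is spanned by the
brackets of their logarithms of total depth at least $j$. Hence $ND^j\subset D^{j+2}$.

Depth equals degree minus weight. So the component $N_i$ of degree $i$ of $N$ lies in
$W_{i-2}\Der_i$. By \eqref{sl2}, $N_1=[N_0,D]$ for some $D\in W_1\Der_1$, and such a $D$
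preserves the ideals $D^j$. Changing the expansion by $\exp D$ removes $N_1$ and keeps the
inclusions $ND^j\subset D^{j+2}$.
\end{proof}

Let $\DD=\Der_2/\ad\p_2$, and let $\nu(C)\in\DD/N_0\DD$ be the class of $N_2$. Part (ii)
of the next lemma, applied to the identity, shows that $\nu(C)$ does not depend on the
choice of the expansion.

\begin{lemma}\label{compare}
Let $\Phi$ be a $k$-equivalence from $C$ to $C'$, with $k=2$ or $3$. Identify $H$ and $H'$
by means of $\Phi$, so that $N_0=N_0'$.
\begin{enumerate}[(i)]
\item For some $h\in G'_k$, the isomorphism $\Psi=h\Phi(\,\cdot\,)h^{-1}$ satisfies
$\Psi N=N'\Psi$ on $G_2$.
\item If $k=3$, then $\nu(C)=\nu(C')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use expansions as in Lemma \ref{normal}, truncated if $k=2$. Then $\Phi=\exp(D_1+D_2)$, with
$D_i$ a derivation of degree $i$, and $\Phi N\Phi^{-1}=N'+\ad(y_1+y_2)$, with $y_i\in\p_i$.
In degree one this reads $[D_1,N_0]=\ad y_1$. Since $g\ge2$, the map
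$\ad:H\to\Hom(H,\p_2)$ is injective, so it has an $\Sp(H)$-equivariant retraction.
Hence $y_1=N_0x$ for some $x\in H$. Composing $\Phi$ with $\exp(\ad x)$ replaces $y_1$ by
zero, which proves (i). After this change $[D_1,N_0]=0$, and the equation in degree two is
$N_2+[D_2,N_0]=N_2'+\ad y_2$. This proves (ii).
\end{proof}

\subsection{The map $t_g^{(2)}$}

Let $\xi,\zeta\in H^*$. We say that a continuous function $\kappa:G_2\to\R$ has \emph{type}
$(\xi,\zeta)$ if $\kappa(\gamma\gamma')=\kappa(\gamma)+\kappa(\gamma')+\xi(\gamma)\zeta(\gamma')$.
Such a function exists when $\xi\cdot\zeta=0$, because $(\xi,\zeta)$ then lifts to a
homomorphism from $\pi$ to the Heisenberg group. It satisfies
\begin{equation}\label{kconj}
\kappa(h\gamma h^{-1})=\kappa(\gamma)+\xi(h)\zeta(\gamma)-\zeta(h)\xi(\gamma).
\end{equation}
If $\xi$ and $\zeta$ are integral, then $\kappa$ induces a homomorphism
$H_1(\Sigma,\Z)\to\R/\Z$.

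\begin{lemma}\label{iterated}
Let $\kappa$ have type $(\xi,\zeta)$, and put $\phi=\xi\circ N_0$ and $\psi=\zeta\circ N_0$. Let
$\kappa_i$ be the coefficient of $s^i$ in $\kappa\circ\exp(sN)$.
\begin{enumerate}[(i)]
\item The function $\kappa_2$ has type $(\phi,\psi)$. For $\gamma\in\pi$, the number $\kappa_2(\gamma)$ is the
iterated integral $\int_\gamma\phi\psi$ along the image of $\gamma$ in $\Gamma$.
\item If $\psi=0$, then $\kappa_1$ has type $(\phi,\zeta)$, and
$\kappa_1(\lambda c\lambda^{-1})=\zeta(c)\int_\lambda\phi$ for every loop $c$ in some $\Sigma_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\kappa\circ\exp(sN)$ has type $(\xi+s\phi,\zeta+s\psi)$, which gives the
types. Let $\phi_i=l(e_i)\xi(h_i)$ and $\psi_i=l(e_i)\zeta(h_i)$. These are the integrals of
$\phi$ and $\psi$ over the $i$-th edge of $\gamma$. By \eqref{twist},
\[
\kappa_2(\gamma)=\sum_{i<j}\phi_i\psi_j+\frac12\sum_i\phi_i\psi_i=\int_\gamma\phi\psi.
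\]
The formula in (ii) follows from \eqref{conj} and \eqref{kconj}.
\end{proof}

\begin{prop}\label{level2}
Let $\Phi$ be a $2$-equivalence from $C$ to $C'$, and use it to identify $H$ with $H'$, and hence
the Jacobians of $\Gamma$ and $\Gamma'$.
\begin{enumerate}[(i)]
\item There is an isometry $\iota:\ov\Gamma\to\ov\Gamma'$ that induces the identity on $H/W_0$.
\item The isometry can be chosen so that it sends the image of $v$ to the image of $v'$
whenever $Z_v=Z'_{v'}\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $h$ and $\Psi$ as in Lemma \ref{compare}. Let $\alpha$ and $\alpha'$ be the Abel--Jacobi
maps such that $\alpha(v_0)=0$ and $\alpha'(v_0')$ is the image of $h$ in $J$. If $\kappa'$ has type
$(\xi,\zeta)$ on $G'_2$, then $\kappa=\kappa'\circ\Psi$ has the same type, and
$\kappa_i=\kappa'_i\circ\Psi$.

(i) Let $\phi,\psi\in H^1(\Gamma,\Z)$. The annihilator of $W_{-1}$ has an isotropic
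complement in $H^*$. Choose $\xi,\zeta$ in this complement with $\xi\circ N_0=\phi$ and
$\zeta\circ N_0=\psi$. By \eqref{kconj},
\[
\kappa_2(\gamma)=\kappa'_2(\Phi\gamma)+\phi(h)\psi(\gamma)-\psi(h)\phi(\gamma).
\]
For $\gamma\in\pi$, the element $\Phi\gamma$ is represented by a loop with the same homology class.
So Lemma \ref{iterated}(i) and \eqref{transl} give $I_\alpha=I_{\alpha'}$. Theorem A provides
$\iota$, with $\alpha'\circ\iota=\alpha$.

(ii) Choose a loop $c$ in $\Sigma_v$ and an integral class $\zeta$ that vanishes on $W_{-1}$, such that
$\zeta(c)=1$. Given $\phi\in H^1(\Gamma,\Z)$, choose $\xi$ with $\xi\circ N_0=\phi$. After adding to $\xi$
a multiple of the Poincar\'e dual of $c$, we have $\xi\cdot\zeta=0$. As above,
$\kappa_1(c)\equiv\kappa'_1(c)+\phi(h)$ modulo $\Z$. In $\Sigma'$, the class of $c$ is the sum of a loop in
$\Sigma'_{v'}$ and of an integral combination of the curves $c'_e$. Lemma \ref{iterated}(ii)
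now gives $\phi(\alpha(v))=\phi(\alpha'(v'))$. Hence $\alpha(v)=\alpha'(v')$.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
The first statement follows from Proposition \ref{level2}(i). Twists along separating curves act
trivially on $\pi^{(2)}$, by \eqref{conj}. So $t_g^{(2)}(C)=t_g^{(2)}(\ov C)$, and the
converse follows.
\end{proof}

\begin{example}\label{CRT}
Let $C$ and $C'$ consist of two vertices of weight one joined by two edges, of lengths
$(1,11)$ and $(5,7)$ respectively. We claim that $t_3^{(2)}(C)=t_3^{(2)}(C')$.

We have $T_C=T^{12}B$ and $T_{C'}=T^{12}B^5$, where $T$ is the twist along a curve of class $y$ and
$B$ is a bounding pair map. The Johnson homomorphism $\tau$ is an equivariant surjection from
the Torelli group to $\wedge^3H_\Z/(\omega\wedge H_\Z)$, and it records the outer action on
$\pi^{(2)}$ \cite{Joh}. If $\omega_1,\omega_2$ are the symplectic classes of the two handles, then
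$\tau(B)=\omega_1\wedge y=-\omega_2\wedge y$ for a suitable sign of $y$.

Choose an element of $\Sp_4(\Z)$ that is the identity modulo $4$ and exchanges the handles
modulo $3$. It sends $\omega_1$ to $9\omega_1+4\omega_2+12\sigma$ for some integral $\sigma$. It is induced by
a mapping class commuting with $T$, and conjugation by this class replaces $\tau(B)$ by
$5\tau(B)+12\sigma\wedge y$. If $x$ is dual to $y$, the last term is
$\pm(T^{-12}-1)(\sigma\wedge x)$. It is therefore removed by conjugating with an element of the Torelli group.
\end{example}

\subsection{The map $t_g^{(3)}$}

Let $\xi,\zeta\in H^*$ with $\xi\cdot\zeta=0$. The formula
$\rho(x)=\xi(x)\mathbf a+\zeta(x)\mathbf b$ defines a homomorphism $\rho$ from $\p$ to the free
nilpotent Lie algebra of class three on $\mathbf a$ and $\mathbf b$. Define $\xi^\sharp\in H$ by
$\chi(\xi^\sharp)=\xi\cdot\chi$ for all $\chi\in H^*$. For $D\in\Der_2$ we set
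\[
E_D(\xi,\zeta)=\text{the coefficient of $[[\mathbf a,\mathbf b],\mathbf b]$ in }\rho(D\xi^\sharp).
\]
Since $\rho(\xi^\sharp)=0$, this depends only on the class of $D$ in $\DD$. If $\xi$ and $\zeta$
vanish on $W_{-1}$, then $\rho N_0=0$ and $N_0\xi^\sharp=0$. In that case it depends only on the
class of $D$ in $\DD/N_0\DD$.

Given an orthogonal decomposition $V=\bigoplus V_i$ of a symplectic space, we write
$(\xi\cdot\zeta)_i$ for the product of the restrictions of $\xi$ and $\zeta$ to $V_i$.

\begin{lemma}\label{decomp}
The set of pairs $(\xi,\zeta)$ such that $(\xi\cdot\zeta)_i=0$ for all $i$ determines the
nonzero summands $V_i$.
\end{lemma}
\begin{proof}
For fixed $\xi$, the space of such $\zeta$ has codimension equal to the number of nonzero
components of $\xi$. So the set determines the union of the spaces $V_i^*$, and these are the maximal
linear subspaces of that union.
\end{proof}

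\begin{lemma}\label{energy}
Suppose that $\xi$ and $\zeta$ vanish on $W_{-1}$ and that $\xi\cdot\zeta=0$. Then
$E_{\nu(C)}(\xi,\zeta)=0$ if and only if $(\xi\cdot\zeta)_v=0$ for every summand $Z_v$ of $Z$.
\end{lemma}
\begin{proof}
Use an expansion as in Lemma \ref{normal}. Up to terms of degree three,
$\rho(\log c_e)=m_e[\mathbf a,\mathbf b]$ for some $m_e\in\R$. The relation in $\pi_1(\Sigma_v)$
shows that the divergence of the form $(m_e)$ at $v$ is $\pm(\xi\cdot\zeta)_v$, with a sign
that does not depend on $v$.

The map $\rho N=\rho N_2$ takes values in degree three. The terms of degree two in \eqref{twist}
thus give $\sum_e\gamma_el(e)m_e=0$ for every loop $\gamma$. So $(m_e)$ has a primitive $P$ on
$\Gamma$, with $P(v_0)=0$. By \eqref{conj}, for a loop $c$ in $\Sigma_v$ we have
\[
\rho(N_2c)=P(v)\,[[\mathbf a,\mathbf b],\rho(c)].
\]
The vector $\xi^\sharp$ lies in $W_0$, and $\rho$ sends its component in $Z_v$ to
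$(\xi\cdot\zeta)_v\mathbf b$. Summing by parts,
\[
E_{\nu(C)}(\xi,\zeta)=\sum_vP(v)(\xi\cdot\zeta)_v=\pm\sum_el(e)m_e^2.
\]
An exact form is zero if and only if its divergence is zero, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
Let $\Phi$ be a $3$-equivalence from $C$ to $C'$, and identify $H$ with $H'$ by means of $\Phi$. Then
$\nu(C)=\nu(C')$ by Lemma \ref{compare}.

\emph{Step 1: the weights.} By Lemmas \ref{energy} and \ref{decomp}, the nonzero summands $Z_v$ are
the same as the nonzero summands $Z'_{v'}$. So the isometry $\iota$ of Proposition \ref{level2}
preserves the weights, and it is an isomorphism $\ov C\to\ov C'$.

The surface $\Sigma$ with its nonseparating curves $c_e$ is the surface attached to $\ov C$, and
similarly for $\Sigma'$. Realize $\iota$ by an orientation-preserving homeomorphism
$F:\Sigma\to\Sigma'$. It acts as the identity on $H/W_0$, hence by duality on $W_{-1}$. It
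preserves the summand of $Z$ attached to each vertex of $\ov C$. The mapping class group of
each piece, relative to its boundary, surjects onto the integral symplectic group of this
summand. So we may assume that $F_*$ is the identity on $\gr^WH$.

Lemma \ref{compare} gives $\nu(\ov C')=F_*\nu(\ov C)$. The class $\nu(\ov C)$ comes from
$W_0\DD$, and $(F_*-1)W_0\DD\subset W_{-1}\DD\subset N_0\DD$ by \eqref{sl2}. Therefore
$\nu(\ov C')=\nu(\ov C)$.

\emph{Step 2: the tree of separating edges.} Let $\mathcal T$ be the metric tree obtained from $\Gamma$ by
contracting the nonseparating edges. The separating curves give an orthogonal
decomposition $H=\bigoplus_iH_i$, indexed by the vertices of $\mathcal T$ and preserved by $N_0$.
For an edge $b$ of $\mathcal T$, let $H_b$ be the sum of the $H_i$ on the side of $b$ opposite to the base point. Let
$\omega_b$ be its symplectic class and $P_b$ the orthogonal projection onto it. By \eqref{conj},
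$\log T_b$ is the derivation $x\mapsto\pm[\omega_b,P_bx]$ of degree two, with a sign that depends only on the
conventions. Put $S=\sum_bl(b)\log T_b$. Then $\nu(C)=\nu(\ov C)+[S]$, and similarly for $C'$.

By Step 1, $S-S'\in N_0\DD$. Both $S$ and $S'$ commute with $N_0$, so $S-S'\in W_{-1}\DD$ by
\eqref{sl2}. Thus their components of weight zero agree modulo inner derivations. The component of $S$ is
given by the same formula as $S$, for the symplectic space $\gr^WH=\bigoplus_i\gr^WH_i$. Its function $E$, on pairs
of covectors of $\gr^WH$ with $\xi\cdot\zeta=0$, is
\[
\pm\sum_bl(b)\Bigl(\sum_{H_i\subset H_b}(\xi\cdot\zeta)_i\Bigr)^2.
\]
It vanishes exactly when all the $(\xi\cdot\zeta)_i$ vanish. By Lemma \ref{decomp}, the nonzero
spaces $\gr^WH_i$ are the same for $C$ and $C'$. Now choose $\xi$ and $\zeta$ such that the numbers
$(\xi\cdot\zeta)_i$ are $1$ at one vertex, $-1$ at a second one, and $0$ elsewhere. The sum is then the
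distance between these two vertices in $\mathcal T$. So the distances between the vertices with
$H_i\neq0$ are also the same for $C$ and $C'$.

\emph{Step 3: conclusion.} A nonseparating edge $e$ lies over the unique vertex $i(e)$ of
$\mathcal T$ such that some cycle in the image of $H_i$ in $H_1(\Gamma,\R)$ passes through $e$. A
vertex $v$ of positive weight lies over the unique vertex $i(v)$ such that
$Z_v\subset\gr^WH_i$. By Steps 1 and 2, these labels are the same for $C$ and $C'$.

The fiber of $\Gamma\to\ov\Gamma$ over a vertex $\ov v$ is a tree, and it embeds isometrically in
$\mathcal T$. By stability, it is spanned by the points $i(e)$, for $e$ incident to $\ov v$, and the points
$i(v)$, for $v$ of positive weight over $\ov v$. The half-edges and the weights are attached
at these points. A metric tree spanned by finitely many labelled points is determined by their
mutual distances. Hence $\iota$ lifts to an isomorphism $C\to C'$.
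\end{proof}

\subsection{Relation with degenerations of curves}

Let $\mathcal X$ be a family of stable complex curves of genus $g$ over a disc, smooth away from the origin. Its
tropical curve $C$ is the dual graph of the central fiber. The weights are the genera of the normalized
components, and a node with local equation $xy=t^n$ has length $n$. By the Picard--Lefschetz
formula, the monodromy of $\mathcal X$ is the multitwist $T_C$.

\begin{cor}\label{corDeg}
\noindent
\begin{enumerate}[(i)]
\item Suppose that the outer monodromies of two such families on $\pi^{(3)}$ are conjugate by an
isomorphism that preserves the intersection form. Then their tropical curves are isomorphic.
In particular, their monodromies are conjugate in the mapping class group.
\item Suppose that the outer monodromy of $\mathcal X$ on $\pi^{(2)}$ commutes with an outer
automorphism that acts by $-1$ on homology. If $b_1(\Gamma)\geq2$, then the metric graph $\ov\Gamma$
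is hyperelliptic.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows from Theorem B(ii). In part (ii), Proposition \ref{level2} gives an isometry of $\ov\Gamma$ that
acts by $-1$ on homology. We conclude as in Corollary \ref{corCer}.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item We have not determined the fibers of $t_g^{(2)}$ for curves of positive weight. Are
they all explained by separating edges and by congruences as in Example \ref{CRT}?
\item Theorem A solves the Torelli problem for pairs $(J,I_\alpha)$, but not the Schottky problem. Given a
tropical Jacobian $J$, is there an intrinsic description of the harmonic volumes of its Abel--Jacobi curves?
\item Our proof uses the integral structure of $\pi^{(3)}$. Is there a class $k$, independent of $g$, such that the
monodromy on the $\ell$-adic completion of $\pi^{(k)}$ determines the tropical curve?
\end{enumerate}

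\end{document}
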